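\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{observation}{Observation}
\newtheorem*{definition}{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\olch}{\mathrm{ch}^{\mathrm{OL}}}
\DeclareMathOperator{\ch}{ch}
\newcommand{\step}[2]{\medskip\noindent\textbf{#1.} #2\par\smallskip}

\begin{document}

\title[On-line Ohba's conjecture for independence number three]{A short proof of on-line Ohba's conjecture\\ for independence number three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The on-line version of Ohba's conjecture predicts that the on-line choice number of a graph $G$ with at most $2\chi(G)$ vertices is $\chi(G)$. Kozik, Micek and Zhu proved this for graphs with independence number at most $3$, by a strategy that maintains seven inequalities through ten cases. We give a self-contained proof with three inequalities, one reduction and four cases. Parts of size $2$ are kept out of the induction, and parts of size $3$ that are about to run out of colours are removed together, by splitting off a copy of $K_{2\star i}$. The same argument gives the bound $\frac32k$ of Kozik, Micek and Zhu for the on-line choice number of $K_{3\star k}$.
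\end{abstract}

\maketitle

\section{Introduction}

\noindent Suppose that every vertex of a graph $G$ has a list of colours, and that we want a proper colouring in which each vertex gets a colour from its own list. The \emph{choice number} $\ch(G)$ is the least $k$ for which this is possible whenever all lists have size $k$ \cite{ERT,Vizing}. In the on-line problem, due to Schauz \cite{Schauz} and Zhu \cite{Zhu}, the lists are disclosed one colour at a time, and each colour has to be assigned before the next is shown.

\begin{definition}
Let $G$ be a finite graph in which each vertex $v$ holds $f(v)\ge1$ tokens. In every round the Lister marks a non-empty set $U$ of uncoloured vertices and takes one token from each of them. The Painter then colours a non-empty independent subset of $U$ with a new colour. The Lister wins if a round ends with an uncoloured vertex that has no token. The Painter wins if all vertices are coloured before this happens.
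\end{definition}

If the Painter has a winning strategy, then $G$ is \emph{on-line $f$-choosable}. The least $k$ for which this holds with $f\equiv k$ is the \emph{on-line choice number} $\olch(G)$. (The Painter is often allowed to colour nothing in a round, but this is never an advantage.) Every graph satisfies $\chi(G)\le\ch(G)\le\olch(G)$. Ohba \cite{Ohba} conjectured that the first inequality is tight for graphs with few vertices, and Noel, Reed and Wu \cite{NRW} proved it.

\begin{theorem}\label{thm:NRW}
Every graph $G$ on at most $2\chi(G)+1$ vertices has $\ch(G)=\chi(G)$.
\end{theorem}

Kim, Kwon, Liu and Zhu \cite{KKLZ} showed that Theorem~\ref{thm:NRW} fails for the on-line choice number. The on-line conjecture, stated by Huang, Wong and Zhu \cite{HWZ}, allows one vertex fewer.

\begin{conjecture}\label{conj}
Every graph $G$ on at most $2\chi(G)$ vertices has $\olch(G)=\chi(G)$.
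\end{conjecture}

As far as we know, Conjecture~\ref{conj} is open. Its conclusion is known when $|V(G)|-\chi(G)$ is at most a suitable multiple of $\sqrt{\chi(G)}$; see \cite{KMZ,CLMPTW} and the recent work of Sikora \cite{Sikora}. Write $K_{m\star k}$ for the complete multipartite graph with $k$ parts of size $m$. The conjecture was verified for $K_{2\star k}$ by the polynomial method in \cite{HWZ} and by an explicit strategy in \cite{KKLZ}. Kozik, Micek and Zhu \cite{KMZ} then proved it for all graphs with independence number at most $3$, and also obtained $\olch(K_{3\star k})\le\frac32k$. They divide the parts of a complete multipartite graph into four classes, two of them ordered, and maintain seven families of inequalities through ten cases. The only other proof we know is that of Chang, Chen, Guo and Huang \cite{CCGH}, who extend this scheme to larger parts by adding further classes.

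This paper gives a shorter proof of these two results of \cite{KMZ}, which appear below as Theorems~\ref{thm:main} and~\ref{thm:K3}. We keep several ingredients of \cite{KMZ}: inequalities \eqref{c2} and \eqref{c3} of our Lemma~\ref{lem:main}, the ordering of the parts of size $1$, and essentially the moves in Cases~1--3. The saving comes from two changes.

First, a part of size $2$ is removed as soon as it appears, at the price of one token from every other vertex. This uses a version, for non-constant $f$, of a result on joins by Carraher, Loeb, Mahoney, Puleo, Tsai and West \cite{CLMPTW}.

Second, the vertices in parts of size $3$ no longer share a common lower bound on their numbers of tokens. We sort these parts and ask for only $i$ tokens per vertex in the $i$th. If this bound is attained, then \emph{each} of the first $i$ parts has one vertex with few tokens, and therefore two with many. The latter vertices form a copy of $K_{2\star i}$ that can afford to give way to all other vertices, so the $i$ parts can be removed at once. This reduction is the main new step. It replaces the auxiliary class $\mathcal S$ of \cite{KMZ} and the moves that rescue a vertex whose lower bound is tight.

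\section{Adding one or two vertices}

\noindent For a set $X$ of vertices, put $f(X)=\sum_{v\in X}f(v)$ and let $\delta_X$ be the indicator function of $X$. To say that a graph is on-line $f$-choosable includes the assertion that $f$ is positive on its vertices. The graph with no vertices is on-line $f$-choosable, and so is a single vertex with at least one token. Adding tokens or deleting edges does not spoil a winning strategy. Considering the first round gives the usual recursive description of the game.

\begin{observation}
For positive $f$, a graph $G$ is on-line $f$-choosable exactly when every non-empty $U\subseteq V(G)$ contains a non-empty independent set $I$ for which $G-I$ is on-line $(f-\delta_U)$-choosable.
\end{observation}

Strategies on disjoint sets of vertices can be combined by the following form of Schauz's cut lemma \cite{Schauz}.

\begin{lemma}\label{lem:cut}
Let $V(G)$ be the disjoint union of $V_1,\dots,V_m$. For $v\in V_j$, let $e(v)$ be the number of neighbours of $v$ in $V_1\cup\dots\cup V_{j-1}$. If every $G[V_j]$ is on-line $(f-e)$-choosable, then $G$ is on-line $f$-choosable.
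\end{lemma}

\begin{proof}
The Painter follows a winning strategy in a separate game on each $G[V_j]$. When $U$ is marked, he visits these games in order. In the $j$th game he treats as marked those vertices of $U\cap V_j$ that have no neighbour coloured earlier in this round, and he skips the game if there are none. The vertices coloured in the round form a non-empty independent set. A mark on $v$ is ignored only when one of its $e(v)$ earlier neighbours gets coloured, which happens at most $e(v)$ times. So an uncoloured vertex always has at least as many tokens as it has in its own game.
\end{proof}

For constant $f$, the two-vertex case of the next lemma is due to Carraher et al.\ \cite{CLMPTW}. We use their idea: follow the old strategy, and interrupt it once for the new vertices.

\begin{lemma}\label{lem:pair}
Let $P$ be an independent set of one or two vertices of $G$, and let $f$ be positive on $P$. If $|P|=2$, assume also that $f(P)\ge|V(G)|$. If $G-P$ is on-line $(f-1)$-choosable, then $G$ is on-line $f$-choosable.
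\end{lemma}

\begin{proof}
For $|P|=1$, apply Lemma~\ref{lem:cut} to the sequence $P$, $V(G)\setminus P$.

For $P=\{u,v\}$ with $f(u)\le f(v)$, we use induction on $n=|V(G)|$. If $f(u)=1$, then $v$ has at least $n-1$ tokens and at most $n-2$ neighbours, so Lemma~\ref{lem:cut} applies to $\{u\}$, $V(G)\setminus P$, $\{v\}$. Suppose that $f(u)\ge2$. Let $U$ be the marked set and put $f'=f-\delta_U$, so that $f'$ is positive on $P$.

If $P\subseteq U$, the Painter colours $P$ and wins because $f'\ge f-1$. If $U$ is a single vertex of $P$, he colours it and wins by the one-vertex case. Otherwise $U\setminus P\ne\emptyset$ and $|U\cap P|\le1$. The strategy for $G-P$ then gives a non-empty independent set $I\subseteq U\setminus P$ for which $G-P-I$ is on-line $(f'-1)$-choosable. Since $f'(P)\ge n-1\ge|V(G-I)|$, the graph $G-I$ is on-line $f'$-choosable by induction.
\end{proof}

Adding parts of size $2$ one at a time, we recover the result of \cite{HWZ,KKLZ}.

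\begin{corollary}\label{cor:K2}
The graph $K_{2\star k}$ is on-line $k$-choosable for every $k\ge1$.
\end{corollary}

\section{A lemma and the main theorem}

\noindent Lemma~\ref{lem:pair} allows us to concentrate on complete multipartite graphs whose parts have size $3$ or $1$. We call such parts \emph{triples} and \emph{singletons}.

\begin{lemma}\label{lem:main}
Let $G$ be a complete multipartite graph with $n$ vertices and parts $P_1,\dots,P_k$, of which the first $t\ge0$ are triples and the others are singletons. Suppose that the integer-valued function $f$ satisfies
\begin{alignat}{2}
f(v)&\ge i &&\qquad\text{for $1\le i\le k$ and $v\in P_i$,}\tag{1}\label{c1}\\
f(u)+f(v)&\ge n-1 &&\qquad\text{for distinct $u,v$ in the same triple,}\tag{2}\label{c2}\\
f(P)&\ge n+k-1 &&\qquad\text{for every triple $P$.}\tag{3}\label{c3}
\end{alignat}
Then $G$ is on-line $f$-choosable.
\end{lemma}

\begin{proof}
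We use induction on $n$, the case $n=0$ being trivial. In each triple $P_j$ choose a vertex $a_j$ with the fewest tokens. Renumber the triples so that $f(a_1)\le\dots\le f(a_t)$. This preserves \eqref{c1}, since for each $i$ at most $i-1$ triples contain a vertex with fewer than $i$ tokens.

\step{Reduction}{Suppose that $f(a_i)=i$ for some $i\le t$.}

Put $R=P_{i+1}\cup\dots\cup P_k$ and $B=(P_1\cup\dots\cup P_i)\setminus\{a_1,\dots,a_i\}$. We check that Lemma~\ref{lem:cut} applies to the sequence $\{a_1\},\dots,\{a_i\},R,B$.
\begin{itemize}
\item For $j\le i$ we have $e(a_j)=j-1<f(a_j)$.
\item On $R$ we have $e=i$. In passing from $G$ and $f$ to $G[R]$ and $f-i$, the left sides of \eqref{c1}, \eqref{c2}, \eqref{c3} drop by $i$, $2i$, $3i$, and the right sides by $i$, $3i$, $4i$. Hence $G[R]$ is on-line $(f-i)$-choosable by induction.
\item A vertex $b\in B\cap P_j$ is adjacent to every vertex outside $B$ except $a_j$, so $e(b)=n-2i-1$. By \eqref{c2}, $f(b)\ge n-1-f(a_j)\ge n-1-i$. Thus $f-e\ge i$ on $B$. As $G[B]=K_{2\star i}$, Corollary~\ref{cor:K2} applies.
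\end{itemize}
So $G$ is on-line $f$-choosable.

\medskip
We may therefore assume that every vertex of a triple has a spare token:
\begin{equation}
f(v)\ge i+1\qquad\text{for $1\le i\le t$ and $v\in P_i$.}\tag{$1'$}\label{s1}
\end{equation}
Let the Lister mark $U$, and put $f'=f-\delta_U$. Let $r$ be the least integer with $r\ge t$ and $U\subseteq P_1\cup\dots\cup P_r$. The Painter follows the first of the four cases below that applies. Unless stated otherwise, the remaining parts keep their relative order and are numbered consecutively.

In Cases~1--3 we show that the uncoloured graph satisfies \eqref{c1}--\eqref{c3} with $f'$, so that the Painter wins by induction. The index of a triple never increases, so in these cases \eqref{s1} leaves only the singletons to be checked in \eqref{c1}.

\step{Case 1}{$U$ contains a triple.}

Colour this triple. The index of every singleton drops by $1$, which gives \eqref{c1}. The right sides of \eqref{c2} and \eqref{c3} drop by $3$ and $4$, and the left sides by at most $2$ and $3$.

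\smallskip
From now on, each triple has at most two marked vertices.

\step{Case 2}{Some triple $\{u,v,w\}$ has $u,v\in U$ and $f(w)\ge r$.}

Colour $u$ and $v$, and move the part $\{w\}$ to position $r$. The triples still come first, because $r\ge t$. Condition \eqref{c1} holds because $f'(w)=f(w)\ge r$, the old singletons of index at most $r$ move one place forward, and the later ones are unmarked and keep their places. The right sides of \eqref{c2} and \eqref{c3} drop by $2$, and the left sides by at most $2$.

\smallskip
From now on, a triple $\{u,v,w\}$ with $u,v\in U$ has $f(w)\le r-1\le k-1$, and so $f(u)+f(v)\ge n$ by \eqref{c3}. Using \eqref{c2} for the pairs with at most one marked vertex, we obtain
\begin{equation}
f'(x)+f'(y)\ge n-2\qquad\text{for distinct $x,y$ in the same triple.}\tag{$2'$}\label{s2}
\end{equation}

\step{Case 3}{Some singleton is marked.}

Colour the first marked singleton. The singletons before it are unmarked and those after it move one place forward, which gives \eqref{c1}. Both $n$ and $k$ drop by $1$, so the new condition \eqref{c2} is \eqref{s2}. The right side of \eqref{c3} drops by $2$, and the left side by at most $2$.

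\step{Case 4}{No singleton is marked.}

Here $r=t\ge1$. A triple $P=\{u,v,w\}$ with $u,v\in U$ has $f(w)\le t-1$. Applying \eqref{c2} to $u,w$ and to $v,w$, and using $n=k+2t$, we get
\[
f(P)\ge2(n-1)-f(w)\ge n+k+t-1\ge n+k.
\]
Every other triple has at most one marked vertex, so together with \eqref{c3} this gives
\begin{equation}
f'(P)\ge n+k-2\qquad\text{for every triple $P$.}\tag{$3'$}\label{s3}
\end{equation}

Let $P_j$ be the first triple that meets $U$, and colour $I=P_j\cap U$. The set $P_j\setminus I$ consists of one or two unmarked vertices. If there are two, then $f'(P_j\setminus I)\ge n-1=|V(G-I)|$ by \eqref{c2}. By Lemma~\ref{lem:pair}, applied to this set in $G-I$, it suffices to show that $G-P_j$ is on-line $(f'-1)$-choosable.

The graph $G-P_j$ has $n-3$ vertices and $k-1$ parts. For this graph and the function $f'-1$, conditions \eqref{c2} and \eqref{c3} are precisely \eqref{s2} and \eqref{s3}. To check \eqref{c1}, let $v\in P_i$. If $i<j$, then $P_i$ is a triple disjoint from $U$, so $f'(v)-1\ge i$ by \eqref{s1}. If $i>j$, then $P_i$ is a triple or an unmarked singleton, so \eqref{s1} or \eqref{c1} gives $f'(v)-1\ge i-1$, which is the new index of $P_i$. The induction hypothesis completes the proof.
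\end{proof}

We can now prove Conjecture~\ref{conj} for independence number at most $3$.

\begin{theorem}[Kozik, Micek and Zhu \cite{KMZ}]\label{thm:main}
Every graph $G$ with independence number at most $3$ and at most $2\chi(G)$ vertices has $\olch(G)=\chi(G)$.
\end{theorem}

\begin{proof}
Take a colouring of $G$ with $k=\chi(G)$ colours and add all edges between distinct colour classes. It is then enough to show that a complete $k$-partite graph $H$ with $n\le2k$ vertices and parts of size at most $3$ is on-line $k$-choosable. We use induction on the number of parts of size $2$.

If there is no such part, list the triples first and apply Lemma~\ref{lem:main} with $f\equiv k$. Condition \eqref{c1} is clear, and both \eqref{c2} and \eqref{c3} say that $2k\ge n-1$.

If $P$ is a part of size $2$, then $H-P$ has $k-1$ parts and at most $2(k-1)$ vertices, so it is on-line $(k-1)$-choosable by induction. Since $2k\ge n$, Lemma~\ref{lem:pair} shows that $H$ is on-line $k$-choosable.
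\end{proof}

\begin{theorem}[Kozik, Micek and Zhu \cite{KMZ}]\label{thm:K3}
For every $k\ge1$ we have $\olch(K_{3\star k})\le\frac32k$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:main} with $n=3k$ and $f\equiv m$, where $m=\lfloor3k/2\rfloor$. The inequalities $m\ge k$ and $2m\ge n-1$ give \eqref{c1} and \eqref{c2}, and their sum gives \eqref{c3}.
\end{proof}

\end{document}
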